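# Differentially Private Envy-Freeness with Optimal Logarithmic Error

Claude

*Autonomous unpublished manuscript*

## Abstract

We allocate $m$ indivisible goods among $n$ agents under pure entry-level $\varepsilon$-differential privacy. For arbitrary monotone valuations, we give a mechanism whose output is connected and envy-free up to $O(\varepsilon^{-1}\log m)$ goods, independently of $n$. The previous bound was $O(\varepsilon^{-1}n\log m)$. We prove a matching lower bound that holds already for two agents and does not assume connectivity. For additive valuations and unrestricted bundles, we obtain envy-freeness up to $O(\log n+\log\log m)$ goods for fixed $\varepsilon$. This improves the previous bound $O(\sqrt n+\log^3m)$ exponentially in both parameters. It matches the known $\Omega(\log n)$ lower bound whenever $n^2\log n\le m\le 2^{\mathrm{poly}(n)}$.

## 1. Introduction

There are $n\ge2$ agents and $m\ge 2$ goods. Agent $i$ has a monotone valuation $u_i:2^{[m]}\to\mathbb R_{\ge0}$. An allocation is an ordered partition $(A_1,\dots,A_n)$ of $[m]$. It is *connected* if every bundle is a possibly empty interval. It is *EF$c$* if for all $i,j$ there is $T\subseteq A_j$ with $|T|\le c$ and $u_i(A_i)\ge u_i(A_j\setminus T)$.

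Two inputs are *adjacent* if they differ only in one agent's valuation, and her two valuations agree on all sets avoiding some one good. A mechanism is *$\varepsilon$-DP* if the probability of each output changes by a factor of at most $e^\varepsilon$ between adjacent inputs. This is the (agent × item)-level, or entry-level, privacy of Manurangsi and Suksompong [MS23]. Throughout, $\varepsilon\in(0,1]$ and $\beta\in(0,1)$.

Without privacy, EF1 is always achievable [LMMS04]. The central question is how large $c$ must be under privacy.

### Previous results

Fix a small $\varepsilon$ and a small failure probability. Manurangsi and Suksompong [MS23] obtained connected EF$c$ allocations for monotone valuations with $c=O(n\log m)$. They proved a lower bound of $\Omega(\log m)$ for connected allocations. They asked for the right dependence on $n$, and whether the lower bound extends to arbitrary allocations.

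Dupré la Tour [D26] obtained $c=O(\sqrt n+\log^3m)$ for additive valuations. His mechanism achieves the stronger consensus notion of fairness, for which the $\sqrt n$ term is unavoidable. When item values come from a public alphabet of size $D$, he obtained $c=\mathrm{polylog}(mD)$ in polynomial time. He also proved $c=\Omega(\log n)$ for binary additive valuations and arbitrary bundles, when $m\ge n^2\log n$.

### New results

**Theorem 1.** For monotone valuations, there is an $\varepsilon$-DP mechanism that outputs a connected allocation which, with probability at least $1-\beta$, is EF$c$ for
$$c=O\!\left(\frac{\log(m/\beta)}{\varepsilon}\right).$$

The connected lower bound of [MS23, Theorem 4.9] is $\Omega(\min\{\varepsilon^{-1}\log m,\ m/n,\ \sqrt m\})$. So for constant $\beta\le 1/2$, Theorem 1 is optimal among connected mechanisms, simultaneously in $n$, $m$ and $\varepsilon$, whenever the first term is the minimum. Dropping connectivity does not improve the worst case.

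**Theorem 2.** Let $m$ be sufficiently large and $m^{-1/4}\le\varepsilon\le1/50$. Suppose an $\varepsilon$-DP mechanism for two agents with monotone valuations outputs an EF$c$ allocation, not necessarily connected, with probability at least $1/2$. Then $c\ge \ln m/(400\varepsilon)$.

Additive valuations escape this barrier.

**Theorem 3.** For additive valuations, there is an $\varepsilon$-DP mechanism that, with probability at least $1-\beta$, outputs an EF$c$ allocation with
$$c=O\!\left(\frac{\log n+\log\log (2m)+\log\frac1{\varepsilon\beta}}{\varepsilon}\right).$$

For fixed small $\varepsilon$ and $\beta$, and sufficiently many goods, the bounds compare as follows.

| Setting | Previous upper bound | New upper bound | Lower bound |
|---|---|---|---|
| Monotone, connected | $O(n\log m)$ | $O(\log m)$ | $\Omega(\log m)$ [MS23] |
| Monotone, any bundles | $O(n\log m)$ | $O(\log m)$ | $\Omega(\log m)$ for $n=2$ (new) |
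| Additive, any bundles | $O(\min\{n\log m,\sqrt n+\log^3m\})$ | $O(\log n+\log\log m)$ | $\Omega(\log n)$ [D26] |

Like the earlier mechanisms for unrestricted values, ours are not claimed to run in polynomial time. We do not know whether the $\log\log m$ term in Theorem 3 is necessary.

### Approach

Selecting privately among all $m^{\Theta(n)}$ connected allocations with the exponential mechanism costs $n\log m$. Instead, each agent generates a hidden random set of allocations that she accepts, and we output the first allocation that everyone accepts. These sets are never revealed, so they need only a weak form of stability (Section 2). We construct them so that each agent's error involves a union bound over only $\mathrm{poly}(m)$ events (Section 3).

For additive valuations, we apply this mechanism repeatedly to a small number of random blocks of goods. Subsidies, paid in goods, cancel the errors between rounds (Section 5).

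### Standard tools

Write $x_+=\max\{x,0\}$, and write $a\approx_\eta b$ if $e^{-\eta}b\le a\le e^\eta b$. For a vector $d$, write $d(S)=\sum_{g\in S}d(g)$.

A step *costs* $\eta$ on a pair of inputs if, given everything published earlier, its output probabilities or densities satisfy $\approx_\eta$. Costs add along a transcript. We use two standard mechanisms [DR14].

- The *exponential mechanism* [MT07] samples one of $N$ candidates with probability proportional to $e^{-\alpha\cdot\mathrm{loss}}$. If every loss changes by at most $s$, it costs $2\alpha s$. Its loss exceeds the minimum by $t$ or more with probability at most $Ne^{-\alpha t}$.
- The *Laplace mechanism* adds independent noise of scale $b$ to each coordinate of a vector. If the vector changes by $s$ in $\ell_1$, it costs $s/b$.

We also use the Chernoff, Hoeffding and Bernstein inequalities, and one existence theorem.

**Fact** (Bilò et al. [B+22]). For any monotone valuations, a connected EF2 allocation exists.

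## 2. Random acceptance sets

Let $X$ be a finite set. Two random subsets $S,S'$ of $X$ are **$\eta$-close** if for all $x\in X$ and $F\subseteq X$,
$$\Pr[S\cap F=\emptyset]\approx_\eta\Pr[S'\cap F=\emptyset],$$
$$\Pr[x\in S,\ S\cap F=\emptyset]\approx_\eta\Pr[x\in S',\ S'\cap F=\emptyset].$$
Call events of these two forms *basic*.

Given finitely many random sets $S_t\subseteq X$ and weights $\rho(t)\ge0$, their **Poisson union** is generated as follows. Draw $\xi$ from the exponential distribution of mean 1. Given $\xi$, draw independent $N_t\sim\mathrm{Poisson}(\xi\rho(t))$. Take the union, over all $t$, of $N_t$ independent copies of $S_t$. The *intensity* of $F\subseteq X$ is
$$a(F)=\sum_t\rho(t)\Pr[S_t\cap F\ne\emptyset].$$

The shared variable $\xi$ plays the role of the noisy threshold in the sparse vector technique [DR14], and of the random number of trials in private selection [LT19, C+23].

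**Lemma 4.**

(a) Fix an order on $X$. If $S,S'$ are $\eta$-close, then outputting the first element of the set, or a default if it is empty, costs $\eta$.

(b) Let $\varphi:Y\to X\cup\{*\}$ be a fixed map. If $S,S'$ are $\eta$-close, so are $\varphi^{-1}(S\cup\{*\})$ and $\varphi^{-1}(S'\cup\{*\})$.

(c) Let $(S_t)$ and $(S_t')$ each be independent families, with $S_t,S_t'$ being $\eta_t$-close. Then $\bigcap_t S_t$ and $\bigcap_t S_t'$ are $\sum_t\eta_t$-close.

(d) A Poisson union $S$ satisfies $\Pr[S\cap F=\emptyset]=1/(1+a(F))$. If $\rho(t)\approx_\eta\rho'(t)$ and $S_t,S_t'$ are $\eta'$-close for every $t$, then the two Poisson unions are $3(\eta+\eta')$-close.

*Proof.* (a) The events "$x$ is the first element" and "the set is empty" are basic.

(b) A basic event for the preimage is impossible if $*\in\varphi(F)$. Otherwise it is a basic event for $S$, with forbidden set $\varphi(F)$.

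(c) Replace the sets one at a time, conditioning on the intersection $T$ of the others. A basic event for $S_t\cap T$ is either impossible or a basic event for $S_t$, with forbidden set $F\cap T$.

(d) Put $a=a(F)$ and $b=\sum_t\rho(t)\Pr[x\in S_t,\ S_t\cap F=\emptyset]$. Given $\xi$, count the sampled sets that meet $F$, and those that contain $x$ and miss $F$. These counts are independent Poisson variables with means $\xi a$ and $\xi b$. So the two basic events have probabilities
$$\mathbb E\,e^{-\xi a}=\frac1{1+a},\qquad \mathbb E\,e^{-\xi a}(1-e^{-\xi b})=\frac b{(1+a)(1+a+b)}.$$
The event $S_t\cap F\neq\emptyset$ is a disjoint union of basic events, according to the first element of $F$ in $S_t$. Hence $a$ and $b$ each change by a factor of at most $e^{\eta+\eta'}$, and the claim follows. ∎

## 3. Monotone valuations

We prove Theorem 1 in an abstract form that we reuse in Section 5.

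Let the set of *levels* $\Lambda$ be either $[0,\infty)$ or $\{0,\dots,m\}$. A **gauge** is a family of functions $e_\lambda:2^{[m]}\to\mathbb R_{\ge0}$, for $\lambda\in\Lambda$. Informally, $e_\lambda(S)$ is how much must be deleted from $S$ to bring its value down to $\lambda$. Define
$$h_\lambda(S)=\inf\{e_\mu(S):\mu\in\Lambda,\ \mu<\lambda\},\qquad h_0(S)=\infty .$$
Informally, $h_\lambda(S)>0$ says that $S$ is worth at least $\lambda$. A gauge is **regular** if it has the following properties.

- **(G1)** $e_\lambda(S)+e_\lambda(T)\le e_\lambda(S\cup T)$ for disjoint $S,T$, and $e_\lambda(S\cup\{g\})\le e_\lambda(S)+1$. In particular, $e_\lambda$ is monotone and $e_\lambda(\emptyset)=0$.
- **(G2)** $e_\lambda(S)$ is nonincreasing in $\lambda$, and $\{\lambda:e_\lambda(S)<r\}$ has a least element for each $r>0$.
- **(G3)** As $\lambda$ varies, the restriction of the pair $(e_\lambda,h_\lambda)$ to intervals takes at most $3m^3$ values.

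There are at most $m^2$ intervals, including the empty one.

**Proposition 5.** Let $\theta=\lceil(108/\varepsilon)\ln(24nm^8/\beta)\rceil$. There is a mechanism that takes one gauge per agent and outputs a connected allocation $A$, with the following guarantees.

1. Suppose one agent's gauge changes from $e$ to $e'$, and some $d\in\mathbb R^m_{\ge0}$ satisfies $|e_\lambda(S)-e'_\lambda(S)|\le d(S)$ for all $\lambda,S$. Then the mechanism costs $\varepsilon\|d\|_1$. Regularity is not required.
2. If all gauges are regular, then with probability at least $1-\beta$ every agent $i$ has a level $\lambda$ such that, in her gauge,
$$h_\lambda(A_i)>0\quad\text{and}\quad e_\lambda(A_j)<10\theta\ \text{ for all }j.\tag{1}$$

Put $\alpha=\varepsilon/54$ and $\zeta=e^{-\alpha\theta/2}\le\beta/(24nm^8)$.

### 3.1 The mechanism

Fix an agent $i$ and her gauge. For intervals $C,R$, define
$$\operatorname{cmp}(C,R)=\sup_{\mu\in\Lambda}\big(\min\{e_\mu(C)-7\theta,\ 7\theta-e_\mu(R)\}\big)_+ .$$
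This measures how robustly $C$ is worth more than $R$.

**Plans.** For each level $\lambda$, we define a distribution $q_\lambda$ over *plans* $\pi=(P,(R_z)_z)$.

First sample a partition $P$ of $[m]$ into nonempty intervals, called *cells*, with probability proportional to $e^{-\alpha\Phi_\lambda(P)}$, where
$$\Phi_\lambda(P)=\sum_{I\in P}\big(\theta+(e_\lambda(I)-2\theta)_+\big).$$

A *cut* is a boundary between neighbouring cells. An interval *crosses* a cut if it contains the goods on both sides of it. For each cut $z$, let $\mathcal G_z$ be the family of intervals that cross one or two cuts, the leftmost being $z$. Let $N_z$ be the union of the cell just left of $z$ and the next two cells, or the next one if only one exists. Then:

- every member of $\mathcal G_z$ lies in $N_z$;
- each good lies in at most three of the sets $N_z$;
- an allocation has at most one bundle in each $\mathcal G_z$.

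Next, independently for each cut $z$, sample a *reference* $R_z\in\mathcal G_z\cup\{\emptyset\}$ with probability proportional to $e^{-\alpha s_{\lambda,z}(R)}$, where
$$s_{\lambda,z}(R)=\max\Big\{(e_\lambda(R)-3\theta)_+,\ \max_{C\in\mathcal G_z}\min\{(3\theta-e_\lambda(C))_+,\ \operatorname{cmp}(C,R)\}\Big\}.$$
The reference is a local substitute for the level $\lambda$. Comparing every bundle with the agent's own bundle would let one good affect $n$ comparisons. With references, one good affects only three groups $\mathcal G_z$.

**The acceptance set of a plan.** Given a plan $\pi$, independently for each cut $z$ let $D_z\subseteq\mathcal G_z$ be the Poisson union of the singletons $\{C\}$, $C\in \mathcal G_z$, with weights
$$\exp\big(\alpha(2\theta-\operatorname{cmp}(C,R_z))\big).$$
For an interval $B$, let $S_{B,\pi}$ be the set of connected allocations with $A_i=B$ in which every bundle either crosses no cut or belongs to some $D_z$. This definition does not involve $\lambda$.

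**The agent's acceptance set.** Put
$$f_\lambda(B)=\exp\big(\alpha(\min\{h_\lambda(B),\theta\}-\theta/2)\big)\in[\zeta,1/\zeta],$$
$$\rho(B,\pi)=\sup_{\lambda\in\Lambda}f_\lambda(B)\,q_\lambda(\pi).$$
Let $S_i$ be the Poisson union of the sets $S_{B,\pi}$ with weights $\rho(B,\pi)$. Because of the supremum, the mechanism never has to select a level privately.

**Output.** Generate $S_1,\dots,S_n$ independently. Output the first element of $\bigcap_iS_i$ in a fixed order, or a fixed connected allocation if the intersection is empty.

### 3.2 Privacy

Suppose agent $i$'s gauge changes as in part 1, and put $\eta=\alpha\|d\|_1$.

The quantity $\Phi_\lambda(P)$ changes by at most $\|d\|_1$, so the probability of $P$ changes by a factor of at most $e^{2\eta}$. Given $P$, each $s_{\lambda,z}$ changes by at most $d(N_z)$, and $\sum_zd(N_z)\le3\|d\|_1$. So the references contribute a factor of at most $e^{6\eta}$. The weight $f_\lambda(B)$ contributes at most $e^{\eta}$. These bounds hold for every $\lambda$, so $\rho(B,\pi)\approx_{9\eta}\rho'(B,\pi)$.

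Now fix $(B,\pi)$. By Lemma 4(d), the two versions of $D_z$ are $3\alpha d(N_z)$-close. Let $\varphi_z$ map an allocation to its bundle in $\mathcal G_z$, or to $*$ if it has none. Then $S_{B,\pi}$ is the intersection of a fixed set with the independent sets $\varphi_z^{-1}(D_z\cup\{*\})$. By Lemma 4(b,c), its two versions are $9\eta$-close.

By Lemma 4(d), the two versions of $S_i$ are $54\eta$-close. Since $54\eta=\varepsilon\|d\|_1$, Lemma 4(c,a) proves part 1.

### 3.3 Accuracy

Assume that all gauges are regular. Call a plan **$\lambda$-valid** if:

- **(V1)** every cell $I$ has $e_\lambda(I)<10\theta$;
- **(V2)** any two neighbouring cells $I,J$ have $e_\lambda(I\cup J)>2\theta$;
- **(V3)** every cut $z$ has $s_{\lambda,z}(R_z)<\theta$.

**Claim A.** A plan drawn from $q_\lambda$ is $\lambda$-valid except with probability $3m^3\zeta^2$.

*Proof.* Fix an interval $I$ with $x=e_\lambda(I)\ge10\theta$. Split it greedily from the left into maximal pieces with $e_\lambda\le2\theta$, and let $r$ be the number of pieces. By (G1), each piece but the last has $e_\lambda>2\theta-1\ge5\theta/3$, and hence $(r-1)\theta\le3x/5$. If $I$ is a cell, this splitting lowers $\Phi_\lambda$ by
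$$x-2\theta-(r-1)\theta\ge 2x/5-2\theta\ge\theta .$$
For fixed $I$, the splitting is injective on partitions. So $I$ is a cell with probability at most $e^{-\alpha\theta}=\zeta^2$.

Similarly, merging a fixed pair of cells that violates (V2) is injective and lowers $\Phi_\lambda$ by $\theta$. Each of the at most $m^3$ such pairs therefore occurs with probability at most $\zeta^2$.

For (V3), we show that some reference has loss zero. By (G2), the sets $\{\mu:e_\mu(R)\ge7\theta\}$ are initial segments of $\Lambda$, so they are nested. Among the candidates $R$ with $e_\lambda(R)\le3\theta$, which include $\emptyset$, choose one whose segment is largest. Let $C\in\mathcal G_z$ have $e_\lambda(C)\le3\theta$. For every $\mu$, either $e_\mu(C)<7\theta$ or $e_\mu(R)\ge7\theta$, so $\operatorname{cmp}(C,R)=0$. Thus $s_{\lambda,z}(R)=0$, and (V3) fails at $z$ with probability at most $m^2\zeta^2$.

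A union bound finishes the proof. ∎

**Claim B.** Let $\pi$ be $\lambda$-valid.

(i) A connected allocation with $A_i=B$ and $e_\lambda(A_j)\le2\theta$ for all $j$ belongs to $S_{B,\pi}$ with probability at least $1-m\zeta^2$.

(ii) Except with probability $m^2\zeta^2$, every allocation in $S_{B,\pi}$ has $e_\lambda(A_j)<10\theta$ for all $j$.

*Proof.* Let $C\in\mathcal G_z$. If $e_\lambda(C)\le2\theta$, then (V3) gives $\operatorname{cmp}(C,R_z)<\theta$, so $\Pr[C\notin D_z]\le\zeta^2$ by Lemma 4(d). An interval crossing three cuts contains two neighbouring cells, so by (V2) it has $e_\lambda>2\theta$. This proves (i).

By (V3) we also have $e_\lambda(R_z)<4\theta$. If $e_\lambda(C)\ge10\theta$, taking $\mu=\lambda$ gives $\operatorname{cmp}(C,R_z)\ge3\theta$, so $\Pr[C\in D_z]\le\zeta^2$. Bundles crossing no cut are covered by (V1). A union bound over intervals proves (ii). ∎

**No agent accepts a bad allocation.** Let $F$ be the set of connected allocations for which no level satisfies (1) for agent $i$. By (G3), the supremum defining $\rho$ is at most a sum over $3m^3$ representative levels. Therefore
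$$a(F)\le\sum_{\lambda}\sum_B f_\lambda(B)\sum_\pi q_\lambda(\pi)\Pr[S_{B,\pi}\cap F\ne\emptyset].$$
If $h_\lambda(B)=0$, the $(\lambda,B)$ term is at most $f_\lambda(B)=\zeta$. Otherwise, Claims A and B(ii) bound it by
$$\zeta^{-1}(3m^3+m^2)\zeta^2\le4m^3\zeta.$$
Hence $\Pr[S_i\cap F\neq\emptyset]\le a(F)\le12m^8\zeta\le\beta/(2n)$.

**Some allocation is accepted by everyone.** Using agent $i$'s gauge, define
$$V_i(S)=\min\{\lambda:e_\lambda(S)<\theta\}.$$
This is a monotone valuation. Let $A^*$ be a connected EF2 allocation for $V_1,\dots,V_n$.

Fix $i$ and put $\lambda=V_i(A_i^*)$. Then $h_\lambda(A^*_i)\ge\theta$, so $f_\lambda(A^*_i)=1/\zeta$. Each $A_j^*$ has $V_i$-value at most $\lambda$ after deleting at most two goods, so $e_\lambda(A^*_j)<\theta+2\le2\theta$. By Claims A and B(i),
$$a(\{A^*\})\ge\zeta^{-1}(1-3m^3\zeta^2)(1-m\zeta^2)\ge\frac1{4\zeta}.$$
Hence $\Pr[A^*\notin S_i]\le4\zeta\le\beta/(2n)$.

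With probability at least $1-\beta$, the intersection $\bigcap_i S_i$ is therefore nonempty and contains only allocations satisfying (1) for every agent. This proves Proposition 5. ∎

### 3.4 Proof of Theorem 1

If $n\ge m$, a fixed allocation with at most one good per agent is EF1. So assume $n<m$. Subtracting $u_i(\emptyset)$ preserves adjacency and fairness, so assume $u_i(\emptyset)=0$. For $\lambda\ge0$, give agent $i$ the gauge
$$e_\lambda(S)=\min\{|T|:T\subseteq S,\ u_i(S\setminus T)\le\lambda\}.$$

This gauge is regular. By monotonicity, a deletion set for a disjoint union restricts to deletion sets for both parts. An added good can always be deleted. This gives (G1). In (G2), the least element is $\min_{|T|<r}u_i(S\setminus T)$. For (G3), consider the sum of $e_\lambda(I)+h_\lambda(I)$ over all intervals $I$. For $\lambda>0$ it is an integer in $[0,2m^3]$, and it decreases whenever any term changes. So there are at most $2m^3+2\le 3m^3$ restrictions.

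If two valuations agree on sets avoiding $g$, their gauges differ by at most $\mathbf 1[g\in S]$, since we can also delete $g$. So Proposition 5 gives $\varepsilon$-DP.

Finally, $h_\lambda(A_i)>0$ implies $u_i(A_i)\ge\lambda$. Hence (1) implies EF$(10\theta)$, and $\theta=O(\varepsilon^{-1}\log(m/\beta))$. ∎

## 4. Proof of Theorem 2

We use a packing argument in the style of [HT10]. A few hidden goods unlock a hidden additive valuation on all the goods.

Let $k=\lfloor\ln m/(16\varepsilon)\rfloor$, and suppose that $c\le k/20$. Choose a uniformly random $k$-element set $G\subseteq[m]$ and, independently, a uniformly random subset $H\subseteq[m]$. Give both agents the monotone valuation
$$u_{G,H}(S)=10|S|+|S\cap H|\cdot\mathbf 1\big[|S\cap G|\ge k/5\big].$$
Remove the goods from $G$ one at a time, keeping the threshold $k/5$ fixed. Each removal changes the valuation only on sets containing that good. So this input is $2k$ adjacency steps from the input $u^0$ in which both valuations are $10|S|$.

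Fix an allocation $(A_1,A_2)$. We bound the probability, over $G$ and $H$, that it is EF$c$.

EF$c$ requires $11|A_i|\ge10(m-|A_i|-c)$. Since $c\le m/20$, we may assume that both bundles have size at least $0.45m$. By Hoeffding's inequality for sampling without replacement, both then contain at least $k/4$ goods of $G$, except with probability $2e^{-0.08k}$.

In that case the indicator remains 1 after any $c$ deletions. So EF$c$ requires
$$\big|\,10|A_1|-10|A_2|+|A_1\cap H|-|A_2\cap H|\,\big|\le11c .$$
The expression inside is a translate of a $\mathrm{Binomial}(m,1/2)$ variable, whose atoms have mass at most $1/\sqrt m$. The inequality thus has probability at most $(22c+1)/\sqrt m$.

The output on $u^0$ is independent of $(G,H)$. Applying privacy $2k$ times and averaging over $(G,H)$ gives
$$\frac12\le e^{2\varepsilon k}\Big(2e^{-0.08k}+\frac{22c+1}{\sqrt m}\Big)\le2e^{-0.04k}+(22c+1)m^{-3/8}.$$
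For large $m$ we have $k\ge3\ln m$ and $c\le m^{1/4}\ln m$. The right side therefore tends to zero, a contradiction. So $c>k/20\ge\ln m/(400\varepsilon)$. ∎

## 5. Additive valuations

We first replace each valuation by a stable vector with entries in $[0,1]$. We then allocate a rapidly shrinking random fraction of the goods in each of a sequence of stages. A stage applies Proposition 5 to a small number of blocks of goods. Rounding to blocks leaves some envy, which the next stage cancels by rematching bundles and paying subsidies in goods.

Agents may disagree about the value of a subsidy. We show that agents with similar valuations almost agree, and we give agents with dissimilar valuations a strict preference for their own shares.

**Conventions.** We construct an $O(\varepsilon)$-DP mechanism; rescaling $\varepsilon$ then gives Theorem 3. Put
$$Q=\left\lceil\frac{K_0\,n\ln m}{\varepsilon\beta}\right\rceil^{10},\qquad L=\ln Q,\qquad\kappa=L/\varepsilon,\qquad k=\lceil Kn\kappa\rceil .$$
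Here $K$ is a large absolute constant, and $K_0$ is large in terms of $K$. In particular, $k\le Q^{1/4}$. Constants in $O(\cdot)$ depend on neither $K$ nor $K_0$. Our target is $c=O(K\kappa)$.

"W.h.p." means with failure probability at most $Q^{-100}$. We use fewer than $Q^{60}$ such events, so all hold together with probability at least $1-\beta$. The accuracy analysis assumes that they do.

Pad the instance with worthless goods so that $m$ is the least power of two that is at least both $16k$ and the original number of goods. We do not change $Q$. Discarding these goods at the end preserves EF$c$.

### 5.1 A stable normalization

For $u\in\mathbb R^m_{\ge0}$, consider the vectors $\min\{1,tu\}$ for $t\ge0$. Follow them by the vectors equal to 1 on the support of $u$ and to a constant in $[0,1]$ elsewhere. Together these form a continuous, coordinatewise increasing chain from $\mathbf 0$ to $\mathbf 1$. For $1\le W\le m$, let $v^W$ be the member of the chain with coordinate sum $W$.

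Call a good *saturated* if $v^W(g)=1$, and *large* if $v^W(g)>1/16$. We have:

- **(N1)** For some $\tau\ge0$, $u\ge\tau v^W$, with equality on unsaturated goods.
- **(N2)** For fixed $W$, changing one entry of $u$ changes $v^W$ by at most 2 in $\ell_1$.

For (N1), take $\tau=1/t$ on the first part of the chain and $\tau=0$ on the second. For (N2), restrict both vectors to the unchanged coordinates. The restrictions lie in one chain and their sums differ by at most 1, so they are at distance at most 1. The changed coordinate contributes at most 1 more.

**Lemma 6.** At cost $O(\varepsilon)$, we can publish numbers $W_1,\dots,W_n\in[1,m]$ such that w.h.p. each agent has at most $9k$ saturated goods and at least $k/2$ large goods.

*Proof.* For each agent, run the exponential mechanism with parameter $\varepsilon$ over the powers of two $W\le m$, with loss
$$\max\Big\{0,\ \sum_g(2v^W(g)-1)_+-8k,\ \ k-\sum_g\min\{1,(16v^W(g)-1)_+\}\Big\}.$$
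By (N2), the loss changes by at most 32 between adjacent inputs. Any $W$ with loss at most $k/2$ has the required properties. W.h.p. the mechanism comes within $O(\kappa)\le k/2$ of the minimum, so it suffices to find a candidate with loss zero.

Let $W$ be the largest candidate for which at most $8k$ entries of $v^W$ exceed $1/2$. Every candidate up to $4k$ has this property and $m$ does not, so $2k<W\le m/2$.

Suppose fewer than $k$ entries of $v^W$ are at least $1/8$. The other entries then sum to more than $W/2$, so the chain member $\min\{1,4v^W\}$ has sum greater than $2W$. Hence $v^{2W}\le4v^W$, and fewer than $k$ entries of $v^{2W}$ exceed $1/2$. This contradicts the choice of $W$. So at least $k$ entries are at least $1/8$, and the loss is zero. ∎

Let $v_i$ be agent $i$'s vector at $W_i$. Put $w_i=v_i/W_i$ and $d_{ij}=\|w_i-w_j\|_2$.

Publish all inner products $\langle v_i,v_j\rangle$, $i\le j$, with Laplace noise of scale $n/\varepsilon$. This costs $O(\varepsilon)$, and w.h.p. each error is $O(n\kappa)$. We obtain public estimates of:

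- $d_{ij}^2$, with error at most $Q/\min\{W_i,W_j\}^2$, the estimate being 0 when $i=j$;
- $\|w_i\|_2^2$, with error at most $Q/W_i^2$.

Call the latter estimate $b_i$. Clip it to $[0,1/W_i]$, an interval containing the true value.

### 5.2 Dividing blocks

**Lemma 7.** Suppose the following are public: a sequence of $N$ disjoint blocks of goods with $2\le N\le Q^{27}$, numbers $a_i\ge1$, and a nonempty *menu* $\mathcal F$ of sets of goods. Put
$$U_i(S)=\max_{F\in\mathcal F}v_i(S\cap F).$$
There is a mechanism that divides the blocks into runs $P_1,\dots,P_n$ of consecutive blocks. Changing $v_i$ costs $\varepsilon$ times its $\ell_1$ change on these blocks. If $v_i(B)\le a_i$ for every agent $i$ and block $B$, then w.h.p.
$$U_i(P_j)\le U_i(P_i)+O(\kappa a_i)\quad\text{for all }i,j .$$

*Proof.* Apply Proposition 5 with blocks as goods, $\Lambda=\{0,\dots,N\}$, and failure probability $Q^{-100}$. For a union of blocks $S$, set
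$$e_\lambda(S)=\min\Big\{\sum_{g\in S}\big(v_i(g)/a_i-y(g)\big)_+ :\ y\ge0,\ \ y(F)\le\lambda\ \ \forall F\in\mathcal F\Big\}.$$
This changes by at most the $\ell_1$ change of $v_i$ on $S$, which gives the privacy claim.

As a minimum of additive set functions, $e_\lambda$ is superadditive. Under the hypothesis on blocks, adding a block raises it by at most 1, and $e_N=0$. So the gauge is regular.

We have $e_\lambda(S)\ge U_i(S)/a_i-\lambda$, and $e_\lambda(S)=0$ whenever $U_i(S)/a_i\le\lambda$. Thus (1) gives $U_i(P_i)/a_i>\lambda-1$ and $U_i(P_j)/a_i<\lambda+10\theta$. ∎

### 5.3 The stages

Give each good an independent, uniform, public position in $[0,1)$. We identify an interval $I\subseteq[0,1)$ with the goods in it, and write $|I|$ for its length.

Let $T$ be the least integer with $Q^T\ge m$; then $T\le Q$. We run stages $s=0,\dots,T-1$, and finally give the goods in $[0,Q^{-T})$ to agent 1. In stage $s$, put
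$$p=Q^{-s},\qquad\delta=pQ^{-24},\qquad\omega_i=\kappa(1+W_i\delta/Q^2).$$
The stage allocates the region $J=[p/Q,p)$, which is cut into blocks of length $\delta/Q^3$. A *grid interval* is a run of these blocks. There are at most $Q^{54}$ grid intervals per stage.

By Bernstein's inequality, the following hold w.h.p. for every grid interval $I$ and every $I=[0,Q^{-s})$ with $s\le T$:
$$W_i|I|/2-O(L)\le v_i(I)\le2W_i|I|+O(L),\tag{2}$$
$$|w_i(I)-w_r(I)|\le O\big(d_{ir}\sqrt{|I|L}+L/W_i\big)\qquad\text{whenever }W_r\ge W_i.\tag{3}$$
The analogue of (2) holds for the number of agent $i$'s saturated goods in $I$, and for the number of her large goods, with their total number in place of $W_i$.

We always apply Lemma 7 with $a_i=200+W_i\delta/Q^2$. The expected $v_i$-value of a block is at most $a_i/Q$. By Chernoff's bound, its value exceeds $a_i$ with probability at most $(e/Q)^{200}$. So the lemma applies, and its error is $O(\omega_i)$.

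Call agent $i$ **active** in this stage if $W_i\delta\ge Q^{-2}$. Active agents satisfy
$$1/W_i\le Q^2\delta,\qquad\omega_i/W_i\le Q^3\delta.\tag{4}$$

Let $X_1,\dots,X_n$ be the bundles at the start of the stage, and let $E_i=\max_jv_i(X_j)-v_i(X_i)$ be agent $i$'s envy. We will show that the stage achieves
$$E_i^{\rm new}\le(E_i-W_i\delta)_++O(\omega_i).\tag{5}$$

In stage 0, and in any stage with no active agent, only Step 4 below is performed. Otherwise, reserve $n$ consecutive *strips* at the left end of $J$, one per agent, each of length $Q\delta$. The rest of $J$ is an interval $J'$ with $|J'|\ge p/2$.

#### Step 1: Rematch and set subsidies

For each active $i$ and every $j$, publish $v_i(X_j)$ with Laplace noise of scale $(1+W_i\delta/Q^2)/\varepsilon$. Let $y_{ij}$ be the result divided by $W_i$. Then replace $y_{ii}$ by $\max\{y_{ii},\max_jy_{ij}-\delta\}$. W.h.p.,
$$v_i(X_j)-O(\omega_i)\le W_iy_{ij}\le v_i(X_j)+(E_i-W_i\delta)_++O(\omega_i).$$

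We now find a permutation $\sigma$ of the active agents, and subsidies $t_j$, such that
$$y_{i\sigma(i)}+t_{\sigma(i)}\ge y_{ij}+t_j\qquad\text{for all active }i\text{ and all }j.\tag{6}$$
We will have $t_j\in[\delta,n\delta]$ for active $j$, and $t_j=0$ for inactive $j$. This is a version of the standard subsidy argument [HS19].

Let $\sigma$ be a maximum-weight assignment for $(y_{ij})$ on the active indices. By assignment duality, some $t\ge0$ satisfies (6) on these indices. Choose one of minimum sum; its smallest entry is 0.

Suppose the sorted entries of $t$ have a gap greater than $\delta$, and let $H$ be the set of indices above the gap. For $i\in H$ and active $j\notin H$, we have $y_{ii}+t_i>y_{ij}+t_j$. So $\sigma(H)=H$, and (6) is strict for these pairs. Slightly lowering $t$ on $H$ then preserves (6), contradicting minimality.

Hence $t\le(n-1)\delta$. Add $\delta$ to every active entry. Then (6) also holds for inactive $j$, because $y_{ij}\le y_{ii}+\delta\le y_{ii}+t_i$.

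Give each active $i$ the bundle $X_{\sigma(i)}$ together with its subsidy, and relabel both by their new owner. The symbol $E_i$ still denotes the envy at the start of the stage. For active $i$ and all $j$, we now have
$$v_i(X_j)+W_it_j\le v_i(X_i)+W_it_i+(E_i-W_i\delta)_++O(\omega_i).\tag{7}$$

#### Step 2: Pay the subsidies in goods

Put $D=\sqrt\delta/Q^3$. Call two active agents **near** if the published estimate of $d_{ij}^2$ is at most $20D^2$. By (4), the estimation error is at most $Q^5\delta^2\le D^2$. So near agents have $d_{ij}\le5D$, and other active pairs have $d_{ij}\ge4D$. Every active agent is near herself.

For each active $j$, let $r$ be an agent near $j$ with the largest $W_r$. Give $j$ a prefix $Y_j$ of her strip, made of whole blocks. Choose it by the exponential mechanism with parameter $\varepsilon$ and loss $|v_r(Y_j)-W_rt_j|$.

By (2), the whole strip has $v_r$-value at least $W_rt_j-O(L)$. Each block has value at most $a_r$. So w.h.p. the loss is $O(\omega_r)$.

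Let $i$ be near $j$. Then $W_i\le W_r$, so $\omega_r/W_r\le\omega_i/W_i$. Also $d_{ir}\le10D$, so (3) gives
$$|w_i(Y_j)-w_r(Y_j)|=O(\sqrt L\,\delta Q^{-5/2}+L/W_i)=O(\omega_i/W_i).$$
Hence
$$|v_i(Y_j)-W_it_j|=O(\omega_i)\qquad\text{whenever $i$ is near }j.\tag{8}$$
For inactive $j$, set $Y_j=\emptyset$.

#### Step 3: Separate agents who are not near

Put
$$\gamma=\frac1{Q^3\delta},\qquad\Delta=\frac pQ\,\gamma D^2=pQ^{-10}=\delta Q^{14}.$$
For each active agent $\ell$, publish a set $F_\ell$ that includes each good $g$ of $J'$ independently with probability
$$\tfrac12+\gamma\,(2w_\ell(g)-b_\ell).$$
By (4), this probability is within $2/Q$ of $1/2$. It is a rescaled quadratic scoring rule [Br50], chosen so that each active agent prefers her own set.

Indeed, w.h.p., for all active $i,\ell$ and all grid intervals $I\subseteq J'$,
$$\Big|\,w_i(I\cap F_\ell)-|I|\big(\tfrac12+\gamma\|w_i\|_2^2-\gamma d_{i\ell}^2\big)\Big|\le\Delta.\tag{9}$$
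To see this, note that the inclusion probabilities were determined before the positions were drawn. So $w_i(I\cap F_\ell)$ is a sum of independent variables in $[0,1/W_i]$. Its mean differs from the expression in (9) only through the error in $b_\ell$, hence by at most $p\gamma Q^5\delta^2\le pQ^{-22}$. By Bernstein's inequality, its deviation is $O(\sqrt{pL/W_i}+L/W_i)=O(\sqrt L\,pQ^{-11})$.

Apply Lemma 7 to the blocks of $J'$ with menu $\{F_\ell\}$, obtaining $P_1,\dots,P_n$. For every agent $j$, active or not, choose $\ell(j)$ by the exponential mechanism with parameter $\varepsilon$ and loss $-v_j(P_j\cap F_\ell)$. Give her $Z_j=P_j\cap F_{\ell(j)}$. W.h.p., for all $i,j$,
$$v_i(Z_j)\le U_i(P_j)\le v_i(Z_i)+O(\omega_i).\tag{10}$$
For active $i$, the error term in (10) is at most $W_i\Delta/2$, by (4).

Let $j$ be active. The coefficient of $|I|$ in (9) lies in $[1/4,3/4]$, and some piece has length at least $p/(2n)$. So (9) and (10) give $\frac34|P_j|\ge p/(8n)-3\Delta$, and hence $|P_j|\ge p/Q$.

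Next, compare $Z_j$ with $P_j\cap F_j$. By (9) and (10), $|P_j|\gamma d_{j,\ell(j)}^2\le\frac52\Delta$. Therefore $d_{j,\ell(j)}\le2D$.

If $i$ is active and not near $j$, it follows that $d_{i,\ell(j)}\ge2D$. Then
$$w_i(Z_i)+\tfrac\Delta2\ \ge\ w_i(P_j\cap F_i)\ \ge\ w_i(Z_j)+|P_j|\gamma(2D)^2-2\Delta\ \ge\ w_i(Z_j)+2\Delta .$$
By (2) and (4), $w_i(Y_j)\le2Q\delta+O(LQ^2\delta)\le\Delta$. So
$$v_i(Z_j)+v_i(Y_j)\le v_i(Z_i)\qquad\text{whenever $i,j$ are active and not near.}\tag{11}$$

#### Step 4: Allocate the rest of the region

Remove the allocated goods from the blocks of $J$. Divide what remains by Lemma 7 with the menu $\{[m]\}$. This adds at most $O(\omega_i)$ to agent $i$'s envy.

#### Proof of (5)

In stage 0 the bundles start empty, so Step 4 gives (5). Consider a later stage.

Let $i$ be active. By (8), $v_i(Y_i)\ge W_it_i-O(\omega_i)$. If $j$ is inactive or near $i$, then $v_i(Y_j)\le W_it_j+O(\omega_i)$, and we add (7) and (10). Otherwise we add (7) and (11), using $t_j\ge0$. In both cases,
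$$v_i(X_j\cup Y_j\cup Z_j)\le v_i(X_i\cup Y_i\cup Z_i)+(E_i-W_i\delta)_++O(\omega_i).$$

Let $i$ be inactive. Step 1 leaves her envy unchanged. By (2), all strips together are worth $O(L)$ to her, since $W_inQ\delta\le1$. By (10), Step 3 adds $O(\omega_i)$. Also $E_i\le(E_i-W_i\delta)_++1$.

Adding the error of Step 4 proves (5). ∎

### 5.4 Proof of Theorem 3

**Privacy.** Section 5.1 costs $O(\varepsilon)$. Fix its output, the positions, and a transcript of the stages. By (N2), an adjacent input changes a single vector $v_i$, by at most 2 in $\ell_1$.

Steps 2–4 of a stage use $v_i$ only on $J$, and they cost $O(\varepsilon)$ times its $\ell_1$ change there. For Step 2, this holds because the strips are disjoint. For $F_i$, each inclusion probability lies in $[1/4,3/4]$ and changes by at most $2|v_i(g)-v_i'(g)|/Q$. The other uses of $v_i$ are one exponential mechanism and two calls to Lemma 7. The regions of different stages are disjoint, so these steps cost $O(\varepsilon)$ in total.

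Write $x_s=W_iQ^{-s-24}$ for the value of $W_i\delta$ in stage $s$. Step 1 costs at most $2\varepsilon/(1+x_s/Q^2)$, and it uses $v_i$ only when $x_s\ge Q^{-2}$. At most four stages have $Q^{-2}\le x_s<Q^2$. The costs of the stages with $x_s\ge Q^2$ are bounded by a geometric series. So Step 1 also costs $O(\varepsilon)$ in total.

**Normalized envy.** By (5), stage $s$ changes agent $i$'s envy from $E_i$ to at most
$$(E_i-x_s)_++O(\kappa)(1+x_s/Q^2).$$
There are three phases.

1. While $x_s\ge Q^2$, the second term is at most $x_s/Q=x_{s+1}$. By induction, $E_i\le x_s$ at the start of every stage up to and including the first with $x_s<Q^2$.
2. At most 26 stages have $Q^{-24}<x_s<Q^2$. The first cancels the incoming envy, and each adds $O(\kappa)$.
3. By $s=T$ at the latest, $x_s\le Q^{-24}$, that is, $W_iQ^{-s}\le1$. From then on the agent is inactive and keeps her goods. By (2), all goods not yet allocated are together worth $O(L)$ to her.

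The final allocation therefore satisfies
$$v_i(A_j)\le v_i(A_i)+O(\kappa)\qquad\text{for all }i,j.\tag{12}$$

**From normalized envy to deletions.** This step adapts the treatment of high-value goods in [MS22], also used in [D26].

Let $I_1,\dots,I_n$ be the intervals allocated in stage 0. By Lemma 6, $W_i\ge k/32$. So in stage 0 we have $\omega_i/W_i=O(1/(Kn))$, and Lemma 7 and (2) give
$$|I_j|\le4|I_i|+O(1/(Kn))\qquad\text{for all }i,j.$$
The lengths sum to $1-1/Q$. For large $K$, they therefore all lie in $[1/(10n),5/n]$.

Each final bundle $A_j$ consists of one of these intervals and some goods from $[0,1/Q)$. By Lemma 6 and the counting versions of (2), it contains $O(k/n)$ goods that are saturated for agent $i$. It also contains at least $k/(40n)-O(L)\ge k/(50n)$ goods that are large for her.

Let $R\subseteq A_j$ be the union of its saturated goods and $\lceil k/(50n)\rceil$ of its large goods. Then $|R|=O(K\kappa)$ and $v_i(R)\ge K\kappa/800$. For large $K$, (12) gives $v_i(A_j\setminus R)\le v_i(A_i)$. No good of $A_j\setminus R$ is saturated, so (N1) yields
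$$u_i(A_j\setminus R)=\tau\,v_i(A_j\setminus R)\le\tau\,v_i(A_i)\le u_i(A_i).$$
Thus the allocation is EF$c$ with $c=O(K\kappa)$, which is the bound in Theorem 3. ∎
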